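\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}

\title{Darboux formulae for linear difference equations\\ with arbitrary stencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{\partial}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}

\newtheorem{proposition}{\sc Proposition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}

\begin{document}

\maketitle
\begin{abstract}
Darboux wrote the general solution of a second order hyperbolic equation with finite Laplace series as a determinant, and Smirnov has recently done the same for scalar four-point difference equations. We extend this result to linear difference equations on $\Z^2$ of any order and with matrix coefficients, assuming only that the coefficients at the vertices of the stencil are invertible. We prove that the general solution is a sum of terms built from functions of one variable if and only if certain ranks, one for each side of the stencil, are finite. In this case the stencil is centrally symmetric and the solution is given by a determinant formula. We also find exactly which of these formulae solve an equation, and give a finite test for operators with periodic coefficients.
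\end{abstract}

\section{Introduction}

The Laplace cascade method reduces an equation $\psi_{xy}+a\psi_x+b\psi_y+c\psi=0$ to a factorisable one, provided that one of the {\it Laplace invariants} met on the way vanishes. Darboux~\cite{Da} showed that if this happens in both directions, then the general solution is a single determinant. Its first row consists of two arbitrary functions of one variable and their derivatives, and the other rows are obtained by giving these functions particular values.

For difference operators $T_nT_m+aT_n+bT_m+c$, where $T_n$, $T_m$ are the shifts, Laplace transformations were introduced in~\cite{Do,ND,AS}. The geometry of the corresponding Q-nets with terminating Laplace series is studied in~\cite{BF,AF}, and Casorati determinants built from several functions appear in the transformation theory of Q-nets~\cite{LM}. The result closest to ours is due to Smirnov~\cite[Theorem~5]{Sm}, who proved the discrete Darboux formula for such operators with finite Laplace series.

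The proof in~\cite{Sm} goes through the cascade, and this imposes three restrictions. The equation has to involve four points only. It has to be scalar, since a matrix invariant may be neither zero nor invertible (see~\cite{ZS} for this difficulty in the continuous case). Finally, each invariant of the series has to vanish either everywhere or nowhere. For differential equations of higher order, generalised cascades and solutions with arbitrary functions have been studied since Le Roux~\cite{LR}, see~\cite{Ts,Ga}. We are not aware of a criterion or of a determinant formula for difference equations of higher order.

In this paper we remove all three restrictions. Instead of Laplace transformations we use solutions that vanish in a half-plane. They define a {\it Laplace rank} for each side of the stencil. If the classical series terminates at the terms $r$ and $-s$, these ranks are $r+1$ and $s+1$. We show that the ranks are finite exactly when the general solution can be written linearly in terms of functions of one variable, with summations allowed, and that it is then given on the whole lattice by a determinant formula. The converse is governed by the number $g$ of interior lattice points of the stencil. For $g=0$ the entries of the determinant are free, apart from the non-vanishing of some minors. This condition is absent from the converse statement in~\cite{Sm}, and we show by an example that it cannot be dropped. For $g>0$ the entries have to satisfy functional equations. We prove that these equations are necessary and sufficient and give a family of elliptic solutions, but we do not solve them in general. The semi-discrete case is not considered.

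Several ideas are borrowed from other areas. The proof of Proposition~\ref{key} imitates the computation of the cohomology of line bundles on a toric surface~\cite{Fu}. The solutions chosen in Lemma~\ref{basis} are analogs of the shortest generators of a code in the sense of Forney and Trott~\cite{FT}, and their supports form a juggling pattern, as for the recurrences in one variable studied by Muller~\cite{Mu}. Lemma~\ref{bound} is an analog of Bol's bound for the rank of a web, and Example~\ref{ell} is modelled on the web of a cubic curve~\cite{PP}.

In Section~\ref{ranks}, we study half-plane solutions and define the Laplace ranks. Section~\ref{main} contains the main theorem and its proof. In Section~\ref{second}, we specialise to four-point equations and compare the result with~\cite{Sm}. In Section~\ref{adj}, we apply it to adjoint operators and to periodic coefficients.

\section{Half-plane solutions and Laplace ranks}\label{ranks}

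In this Section, we establish the facts that hold for all hyperbolic operators, whether or not they can be solved explicitly.

Let $\K$ be $\mathbb R$ or $\mathbb C$. Let $P$ be a convex polygon with non-empty interior and with vertices in $\Z^2$, and let $g$ be the number of its interior lattice points. Consider the operator
\begin{equation}
\label{op}
(\cL\psi)(x)=\sum_{v\in P\cap\Z^2}a_v(x)\,\psi(x+v),\qquad x=(n,m)\in\Z^2,
\end{equation}
where $\psi(x)\in\K^p$ and $a_v(x)$ are $p\times p$ matrices. We call $\cL$ {\it hyperbolic with stencil} $P$ if $a_v(x)$ is invertible for every vertex $v$ of $P$ and every $x$. Nothing else is assumed about the coefficients. Denote by $S$ the space of all solutions of $\cL\psi=0$ on $\Z^2$.

By a {\it form} we mean a function $\ell=\xi n+\zeta m$ with coprime integers $\xi,\zeta$. Any form can be turned into $n$ by a change of basis in $\Z^2$. Put
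$$
\eta(\ell)=\max_P\ell,\qquad w(\ell)=\eta(\ell)+\eta(-\ell)\ge 1,
$$
and let $\lambda(\ell)+1$ be the number of lattice points in $P\cap\{\ell=\eta(\ell)\}$. The form $\ell$ is {\it characteristic} if $\lambda(\ell)>0$. Thus characteristic forms are the outer normals to the sides of $P$, and $\lambda(\ell)$ are the lattice lengths of the sides. For $t\in\Z$ let
$$
S^t_\ell=\{\psi\in S:\ \psi(x)=0\ \hbox{whenever}\ \ell(x)<t\}.
$$

\begin{lemma}\label{half}
{\rm (i)} Evaluation at any $\lambda(\ell)$ consecutive lattice points of the line $\ell=t$ gives an isomorphism $S_\ell^t/S_\ell^{t+1}\to\K^{p\lambda(\ell)}$. In particular, $S^t_\ell=0$ if $\ell$ is not characteristic.

{\rm (ii)} If a solution vanishes on a strip of at least $w(\ell)$ consecutive lines $\ell={\rm const}$, then its parts on the two sides of the strip, extended by zero, are solutions.
\end{lemma}
{\bf Proof}. The equation at a point $x$ with $\ell(x)+\eta(\ell)=t$ involves $\lambda(\ell)+1$ consecutive points of the line $\ell=t$ and some points with $\ell<t$. Together these equations form an ordinary difference equation of order $\lambda(\ell)$ along the line. Its extreme coefficients are invertible, and its right-hand side depends only on the preceding lines. It has a unique solution with prescribed values at $\lambda(\ell)$ consecutive points. Solving such equations on the lines $t,t+1,\dots$ in turn gives~(i). Each equation involves only $w(\ell)+1$ consecutive lines, so it cannot involve points on both sides of the strip. This gives~(ii). $\Box$
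\smallskip

Define the {\it Laplace rank} of $\cL$ with respect to $\ell$ by
\begin{equation}
\label{rank}
\rho(\ell)=\sup_{t\le t'}\ \dim\left(S^t_\ell\big|_{\ell=t'}\right).
\end{equation}
The dimension in~(\ref{rank}) is at most $p\lambda(\ell)(t'-t+1)$, and the question is whether it stays bounded. The ranks do not change when $\cL$ is multiplied on either side by an invertible matrix function. Their relation to the Laplace series is explained in Proposition~\ref{series}.

\begin{proposition}\label{key}
For every $x\in\Z^2$ the summation map
$$
\bigoplus_\ell S_\ell^{\ell(x)+1}\longrightarrow\{\psi\in S:\ \psi(x)=0\},
$$
where $\ell$ ranges over the characteristic forms, is surjective, and its kernel has dimension $pg$. Consequently, $S=\sum_\ell S_\ell^{\ell(x)}$.
\end{proposition}
{\bf Proof}. We may assume that $x=0$. Number the characteristic forms $\ell_i$ cyclically, and let $v_i$ be the common vertex of the sides $i$ and $i+1$. For $X\subset\Z^2$ denote by $\cF(X)$ the space of all functions $\Z^2\to\K^p$ vanishing outside $X$. Put
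$$
H_i=\{y:\ \ell_i(y)>0\},\qquad H_i'=\{y:\ \ell_i(y)>-\eta(\ell_i)\},
$$
$$
C_1=\bigoplus_i\cF(H_i\cap H_{i+1}),\qquad C_0=\bigoplus_i\cF(H_i),
$$
and define $C_1'$, $C_0'$ in the same way using $H'_i$. The operator $\cL$ maps $C_1$ to $C'_1$ and $C_0$ to $C'_0$. It commutes with the maps $(\pa\chi)_i=\chi_i-\chi_{i-1}$ and $\Sigma\phi=\sum_i\phi_i$.

First, $\cL\colon C_1\to C_1'$ is bijective. Indeed, $H_i'\cap H_{i+1}'=(H_i\cap H_{i+1})-v_i$, and $v_i$ is the only point of $P$ where $\ell_i+\ell_{i+1}$ is maximal. Hence the equation $(\cL\chi_i)(y)=\chi'_i(y)$ expresses $\chi_i(y+v_i)$ through $\chi'_i(y)$ and the values of $\chi_i$ at points with smaller $\ell_i+\ell_{i+1}$. This function takes positive integer values on $H_i\cap H_{i+1}$, so $\chi_i$ exists and is unique by induction.

Next, we claim that the sequences
\begin{gather}
0\to C_1\stackrel{\pa}{\longrightarrow}C_0\stackrel{\Sigma}{\longrightarrow}\cF(\Z^2\setminus\{0\})\to0,\label{ex1}\\
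0\to E\to C'_1\stackrel{\pa}{\longrightarrow}C'_0\stackrel{\Sigma}{\longrightarrow}\cF(\Z^2)\to0\label{ex2}
\end{gather}
are exact, where $E$ is the kernel of $\pa$ on $C_1'$, and that $\dim E=pg$. This can be checked at each point $y$ separately. Regard the indices $i$ as the vertices of a cycle. At the point $y$ the maps $\pa$, $\Sigma$ form the augmented chain complex, with coefficients in $\K^p$, of the subgraph induced on $\{i: y\in H_i\}$ or on $\{i:y\in H'_i\}$ respectively. This complex is exact for a path. For the whole cycle it is exact except that $\pa$ has a kernel of dimension $p$.

To find the subgraphs, take an interior point $o\in{\mathbb R}^2$ of $P$. The linear functions $f_i=\ell_i/(\eta(\ell_i)-\ell_i(o))$ are the consecutive vertices of the polar polygon, which is convex and has the origin in its interior. We have $y\in H_i$ if and only if $f_i(y)>0$. So the first subgraph is a non-empty path for $y\ne0$ and is empty for $y=0$. We have $y\in H_i'$ if and only if $f_i(-y-o)<1$. So the second subgraph is the whole cycle if $-y$ is interior to $P$, and is a non-empty path otherwise. The claim follows.

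By~(\ref{ex1}), a tuple in $C_0$ with zero sum equals $\pa\chi$ for a unique $\chi\in C_1$. It consists of solutions if and only if $\cL\chi\in E$. Hence the kernel in question has dimension $pg$. Now let $\psi\in S$ and $\psi(0)=0$. Write $\psi=\Sigma\phi$ with $\phi\in C_0$. Then $\Sigma\cL\phi=0$, so by~(\ref{ex2}) we have $\cL\phi=\pa\cL\chi$ for some $\chi\in C_1$. The tuple $\phi-\pa\chi\in C_0$ consists of solutions and has sum $\psi$. The last statement follows since, by Lemma~\ref{half}, elements of $S_\ell^{\ell(x)}$ take arbitrary values at $x$. $\Box$

\section{Darboux formulae for general solution}\label{main}

In this Section, we describe the determinant formulae and prove the main theorem.

Suppose that $P$ is centrally symmetric, with characteristic forms $\pm\ell_1,\dots,\pm\ell_d$, and put $\lambda_j=\lambda(\pm\ell_j)$. A {\it system of windows} for $P$ is a set $K=K_1\sqcup\dots\sqcup K_d$ together with a non-empty interval of integers $[\alpha_q,\beta_q]$, possibly infinite, for each $q\in K$. We require that for all $j$ and all $t\in\Z$:
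\begin{itemize}
\item the set $I_j(t)=\{q\in K_j:\ \alpha_q\le t\le\beta_q\}$ is finite;
\item exactly $p\lambda_j$ indices $q\in K_j$ have $\alpha_q=t$, and exactly $p\lambda_j$ have $\beta_q=t$.
\end{itemize}
Then $R_j=|I_j(t)|$ does not depend on $t$, and the {\it window} $I(x)=\bigcup_jI_j(\ell_j(x))$ has $R=R_1+\dots+R_d$ elements. Each $K_j$ is countable, so a sequence $F\in\K^K$ is a collection of $d$ arbitrary functions of one discrete variable. The basic example for $p=\lambda_j=1$ is given by {\it consecutive windows}: $K_j$ is a copy of $\Z$ and $I_j(t)=\{t,t+1,\dots,t+R_j-1\}$.

Consider an expression
\begin{equation}
\label{sum}
(\Phi F)(x)=\sum_{q\in I(x)}A_q(x)F_q,\qquad A_q(x)\in\K^p,
\end{equation}
where for $q\in K_j$ the function $A_q$ is extended by zero outside its {\it strip} $\alpha_q\le\ell_j\le\beta_q$. For $\ell=\pm\ell_j$ let $K^t_\ell$ be the set of those $q\in K_j$ whose strip lies in the half-plane $\ell\ge t$. The set $K_\ell^t\setminus K_\ell^{t+1}$ has $p\lambda(\ell)$ elements. We call $\Phi$ a {\it regular sum} if, for all characteristic $\ell$ and all $t$, the values of the functions $A_q$, $q\in K_\ell^t\setminus K_\ell^{t+1}$, at any $\lambda(\ell)$ consecutive lattice points of the line $\ell=t$ form an invertible matrix. In the basic example this means that the coefficients of the lowest and of the highest shift of each arbitrary function vanish nowhere.

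Let $\nu_1,\dots,\nu_{R-p}\in\K^K$ be sequences whose restrictions to every window are linearly independent. Write $I(x)=\{q_1,\dots,q_R\}$ and put
$$
W(x)=\left(
\begin{array}{cccc}
F_{q_1}&F_{q_2}&\dots&F_{q_R}\\
\nu_{1,q_1}&\nu_{1,q_2}&\dots&\nu_{1,q_R}\\
\vdots&&&\vdots\\
\nu_{R-p,q_1}&\nu_{R-p,q_2}&\dots&\nu_{R-p,q_R}
\end{array}
\right).
$$
For $p=1$ put $D(x)=\det W(x)$. In general, choose a non-zero minor of order $R-p$ in the rows $\nu_i$, and let $D(x)$ be the column of the $p$ minors of order $R-p+1$ that border it. A {\it Darboux formula} is an expression
\begin{equation}
\label{darb}
\psi(x)=\omega(x)\,D(x),\qquad\omega(x)\in GL_p(\K).
\end{equation}
It has the form~(\ref{sum}). The bordering minors are independent linear functions of $F$, since each contains a variable absent from the others. Hence~(\ref{darb}) says precisely that the components of $(\Phi F)(x)$ form a basis of the linear functions on $\K^{I(x)}$ that annihilate $\nu_1,\dots,\nu_{R-p}$. The rows $\nu_i$ belong to $\Ker\Phi$, and we call
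$$
\dim\Ker\Phi-(R-p)
$$
the {\it excess} of the formula. It counts the further independent choices of $F$ for which $D(x)$ vanishes identically.

\begin{theorem}\label{th}
For a hyperbolic operator~{\rm(\ref{op})} the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There are finitely many forms $\kappa_j$ and subspaces $S_j\subset S$ such that $S=\sum_jS_j$ and the restrictions of $S_j$ to the lines $\kappa_j={\rm const}$ have bounded dimension.
\item[\rm(b)] The Laplace ranks $\rho(\ell)$ are finite for all characteristic forms $\ell$.
\item[\rm(c)] The stencil $P$ is centrally symmetric, and the general solution of $\cL\psi=0$ is given by a regular Darboux formula~{\rm(\ref{darb})} with arbitrary $F$.
\end{itemize}

Conversely, for a centrally symmetric $P$ every regular Darboux formula has excess at most $pg$. It gives the general solution of a hyperbolic equation with stencil $P$ if and only if its excess equals $pg$. In particular, this is always so for $g=0$. The operator is unique up to left multiplication by an invertible matrix function.
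\end{theorem}

\begin{remark}
\rm
Condition (a) holds whenever the general solution has the form $\sum_jB_j(x)X_j(\kappa_j(x))$, where $B_j$ are matrices and the vector sequences $X_j$ range independently over some linear spaces. The components of $X_j$ may be shifts of arbitrary functions, their indefinite sums, arbitrary constants, or solutions of linear ordinary difference equations with such right-hand sides. By Theorem~\ref{th}, the summations and the auxiliary equations can always be eliminated.
\end{remark}

\begin{example}
\rm
The stencil of $(T_n-1)(T_m-1)(T_n-T_m)$ is a hexagon with $g=1$. The general solution $X(n)+Y(m)+Z(-n-m)$ is the determinant with the rows $(X,Y,Z)$, $(1,-1,0)$, $(1,0,-1)$. The excess comes from the identity $n+m+(-n-m)=0$.
\end{example}

We prove Theorem~\ref{th} in five lemmas. The first three lead from (a) to (c), and the last two give the converse.

\begin{lemma}\label{finite}
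Condition {\rm(a)} implies condition {\rm(b)}.
\end{lemma}
{\bf Proof}. Fix a characteristic form. We may assume that it is $\ell=n$. Fix $t$, and let $Z$ be the strip $t-w(\ell)\le n<t$. Let $J$ be the set of $j$ with $\kappa_j\ne\pm n$. After changing signs, the forms $\kappa_j$, $j\in J$, increase with $m$. For $j\in J$ choose a strip $Z_j$ of at least $w(\kappa_j)$ consecutive lines $\kappa_j={\rm const}$ that contains all points $(n,0)$ of $Z$. The number of lines can be taken independent of $t$. For $j\notin J$ put $Z_j=Z$.

Consider the space of tuples $(\psi_j)\in\bigoplus S_j$ whose sum lies in $S^t_\ell$. It maps onto $S^t_\ell$. The tuples with $\psi_j|_{Z_j}=0$ for all $j$ form a subspace whose codimension is bounded independently of $t$. It suffices to show that for these tuples
\begin{equation}
\label{van}
\sum_{j\in J}\psi_j=0\quad\hbox{for}\ n\ge t,
\end{equation}
because the remaining terms restrict to each line $n=t'$ in a space of bounded dimension.

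By Lemma~\ref{half}(ii), for $j\in J$ we have $\psi_j=\psi_j^++\psi_j^-$, where $\psi^+_j$ and $\psi_j^-$ are solutions supported above and below $Z_j$. Put $\psi^\pm=\sum_{j\in J}\psi_j^\pm$. In the strip $Z$ we have $\psi^++\psi^-=0$, while $\psi^+=0$ for $m\le0$ and $\psi^-=0$ for $m\ge0$. Hence both $\psi^+$ and $\psi^-$ vanish on $Z$, and their parts in $n\ge t$ belong to $S^t_\ell$. On every vertical line $\psi^+$ vanishes far enough down and $\psi^-$ vanishes far enough up. Lemma~\ref{half}(i), applied to the lines $t,t+1,\dots$ in turn, shows that both parts are zero. This proves~(\ref{van}). $\Box$

\begin{lemma}\label{basis}
If {\rm(b)} holds, then $P$ is centrally symmetric and there is a regular sum~{\rm(\ref{sum})} with all $A_q\in S$.
\end{lemma}
{\bf Proof}. Fix a characteristic form $\ell$ and put $w=w(\ell)$. Let $U^t=S^t_\ell$ and $V^t=S^{-t}_{-\ell}$ be the spaces of solutions supported in $\ell\ge t$ and in $\ell\le t$, and let $U=\bigcup U^t$, $V=\bigcup V^t$. The restrictions of $U$ and $V$ to any line $\ell={\rm const}$ have dimensions at most $\rho(\ell)$ and $\rho(-\ell)$. Here $\rho(-\ell)=0$ if $-\ell$ is not characteristic. For integers $\alpha\le\beta$ choose complements as follows:
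\begin{align*}
U^\alpha\cap V^\beta&=\left(U^{\alpha+1}\cap V^\beta+U^\alpha\cap V^{\beta-1}\right)\oplus G_{\alpha,\beta},\\
U^\alpha&=\left(U^{\alpha+1}+U^\alpha\cap V\right)\oplus G_{\alpha,+\infty},\\
V^\beta&=\left(V^{\beta-1}+U\cap V^\beta\right)\oplus G_{-\infty,\beta}.
\end{align*}
The images of $U^\alpha\cap V^\beta$ in $U^\alpha/U^{\alpha+1}$ form an increasing chain, which starts from zero at $\beta=\alpha-1$. By the modular law its successive quotients are the $G_{\alpha,\beta}$. Thus the image of $U^\alpha\cap V^\beta$ is $\bigoplus_{\beta'\le\beta}G_{\alpha,\beta'}$. This and the symmetric argument give
\begin{equation}
\label{gr}
U^\alpha=U^{\alpha+1}\oplus\bigoplus_{\alpha\le\beta\le+\infty}G_{\alpha,\beta},\qquad
V^\beta=V^{\beta-1}\oplus\bigoplus_{-\infty\le\alpha\le\beta}G_{\alpha,\beta}.
\end{equation}
Take bases of all the spaces $G_{\alpha,\beta}$ as the functions $A_q$, with the intervals $[\alpha,\beta]$. By~(\ref{gr}) and Lemma~\ref{half}(i), exactly $p\lambda(\ell)$ intervals begin and exactly $p\lambda(-\ell)$ end at each integer, and the matrices in the definition of regularity are invertible.

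Let us bound the number of intervals containing a given $t$. Let $\phi$ be a non-trivial finite combination of the $A_q$ with $-\infty<\alpha_q\le t\le\beta_q$, and let $\alpha$ be the least $\alpha_q$ that occurs. The class of $\phi$ in $U^\alpha/U^{\alpha+1}$ is a non-zero element of $\bigoplus_{\beta\ge t}G_{\alpha,\beta}$. Suppose that $\phi$ vanishes on the strip $t\le\ell<t+w$. By Lemma~\ref{half}(ii) its part in $\ell<t$ belongs to $U^\alpha\cap V^{t-1}$, and this part has the same class as $\phi$. So the class also lies in $\bigoplus_{\beta<t}G_{\alpha,\beta}$, a contradiction. Hence these $A_q$ are independent on the strip, and there are at most $w\rho(\ell)$ of them. In the same way, at most $w\rho(-\ell)$ intervals with a finite right end contain $t$.

The number of intervals containing $t$ is therefore bounded on $\Z$. It changes by $p\lambda(\ell)-p\lambda(-\ell)$ when $t$ increases by one, so $\lambda(\ell)=\lambda(-\ell)$. Since this holds for every side, $P$ is centrally symmetric. Carrying out the construction for one form from each pair $\pm\ell$ gives the required sum. $\Box$

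\begin{lemma}\label{det}
Let $\cL$ be hyperbolic with a centrally symmetric stencil, and let $\Phi$ be a regular sum with all $A_q\in S$. Then $\Phi$ maps $\K^K$ onto $S$, and $\Phi$ is a Darboux formula with the same windows and with excess $pg$.
\end{lemma}
{\bf Proof}. The sum~(\ref{sum}) is locally finite, so $\Phi F\in S$ for all $F$. By regularity and Lemma~\ref{half}(i), the functions $A_q$ with $q\in K^t_\ell\setminus K^{t+1}_\ell$ form a basis of $S^t_\ell/S^{t+1}_\ell$. Determining the coefficients line by line, we see that $\Phi$ maps the sequences supported in $K_\ell^t$ bijectively onto $S^t_\ell$. By Proposition~\ref{key}, $\Phi$ is onto $S$.

The complement of $I(x)$ in $K$ is the disjoint union of the sets $K_\ell^{\ell(x)+1}$. So Proposition~\ref{key} also shows that $\Phi$ maps the sequences vanishing on $I(x)$ onto the solutions vanishing at $x$, with a kernel of dimension $pg$.

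Let $A(x)\colon\K^{I(x)}\to\K^p$ be the matrix with the columns $A_q(x)$. It has rank $p$ by regularity. Restriction to $I(x)$ defines a map
\begin{equation}
\label{res}
\Ker\Phi\longrightarrow\Ker A(x),
\end{equation}
whose kernel has dimension $pg$. This map is surjective. Indeed, extend $f\in\Ker A(x)$ by zero. The solution $\Phi f$ vanishes at $x$, so $\Phi f=\Phi f'$ for some $f'$ vanishing on $I(x)$, and $f-f'$ is a preimage of $f$. Hence $\dim\Ker\Phi=R-p+pg$.

Since~(\ref{res}) is surjective, the tuples $(\nu_1,\dots,\nu_{R-p})$ of elements of $\Ker\Phi$ that are dependent on $I(x)$ form a proper algebraic subset of a finite-dimensional space. Countably many such subsets do not cover it. So there is one tuple that restricts to a basis of $\Ker A(x)$ for every $x$. The rows of $A(x)$ are then a basis of the linear functions annihilating this tuple, which is~(\ref{darb}). $\Box$
\smallskip

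In the next two lemmas $\Phi$ is any regular sum for a centrally symmetric $P$, and no operator is given. We use the fact that a convex polygon properly contained in another one has a smaller perimeter. Denote by $I(x+P)$ the set of all $q$ whose strip meets the polygon $x+P$.

\begin{lemma}\label{uniq}
If $F\in\Ker\Phi$ vanishes on $I(x+P)$ for some $x$, then $F=0$.
\end{lemma}
{\bf Proof}. We have $F=\sum_\ell F^\ell$, where $F^\ell$ is supported in $K_\ell^{\ell(x)+\eta(\ell)+1}$. Suppose that $F\ne0$. For each $\ell$ with $F^\ell\ne0$ let $t_\ell$ be the largest $t$ such that $F^\ell$ is supported in $K^t_\ell$. Then $\Phi F^\ell$ vanishes for $\ell<t_\ell$, and by regularity it does not vanish at $\lambda(\ell)$ consecutive lattice points of the line $\ell=t_\ell$.

Let $\Pi$ be the intersection of the half-planes $\ell\le t_\ell$ over these $\ell$. It is not the whole plane, and it contains $x+P$ in its interior. Either $\Pi$ has an infinite side, or its perimeter is larger than that of $P$. In both cases some side of $\Pi$, lying on a line $\ell=t_\ell$, is longer than the side of $P$ with the same outer normal. Its relative interior therefore contains $\lambda(\ell)$ consecutive lattice points. At these points the other inequalities defining $\Pi$ are strict, so $\Phi F^\ell=\Phi F=0$ there. This is a contradiction. $\Box$

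\begin{lemma}\label{bound}
We have $\dim\Ker\Phi\le R-p+pg$. In the case of equality there is a hyperbolic operator $\cL$ with stencil $P$ such that $\cL\Phi=0$, and it is unique up to left multiplication by an invertible matrix function.
\end{lemma}
{\bf Proof}. Fix $x$. Let $C$ be the space of families of rows $c=(c_v)$, $v\in P\cap\Z^2$, such that
\begin{equation}
\label{rel}
\sum_vc_v\,(\Phi F)(x+v)=0\quad\hbox{for all}\ F.
\end{equation}
Take a non-zero $c\in C$, and let $\Pi\subset P$ be the convex hull of the points $v$ with $c_v\ne0$. For a characteristic $\ell$ let $t$ be the maximum of $\ell$ on $x+\Pi$. Substitute into~(\ref{rel}) the sequences supported in $K^t_\ell\setminus K^{t+1}_\ell$. Only the face of $\Pi$ where $\ell$ is maximal contributes. If this face had at most $\lambda(\ell)$ lattice points, then by regularity $\Phi F$ could take arbitrary values at the corresponding points, and $c$ would vanish on the face, which is impossible. So for every side of $P$ the polygon $\Pi$ has a side with the same outer normal that is at least as long. Comparing the perimeters, we get $\Pi=P$. Thus the map $c\mapsto c_v$ is injective on $C$ for each vertex $v$, and $\dim C\le p$.

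Let $|P|$ be the number of lattice points in $P$. By Pick's formula,
$$
\sum_j\lambda_jw(\ell_j)=\sum_\ell\lambda(\ell)\eta(\ell)=2\,{\rm Area}(P)=|P|+g-2.
$$
Hence $I(x+P)$ has $R+p\sum_j\lambda_jw(\ell_j)=R+p(|P|+g-2)$ elements. The map sending $F|_{I(x+P)}$ to the values of $\Phi F$ on $x+P$ has rank $p|P|-\dim C$. By Lemma~\ref{uniq}, $\Ker\Phi$ embeds into its kernel. Therefore
$$
\dim\Ker\Phi\le R+p(g-2)+\dim C\le R-p+pg.
$$
In the case of equality $\dim C=p$ for every $x$. Take a basis of $C$ as the rows of the matrices $a_v(x)$. By the injectivity proved above, $a_v(x)$ is invertible at the vertices. Conversely, the rows of any hyperbolic operator with stencil $P$ and $\cL\Phi=0$ form a basis of $C$, which gives uniqueness. $\Box$
\smallskip

{\bf Proof of Theorem~\ref{th}}. Lemma~\ref{finite} shows that (a) implies (b), and Lemmas~\ref{basis} and~\ref{det} show that (b) implies (c). If (c) holds, then (a) holds with $\kappa_j=\ell_j$ and $S_j=\Phi(\K^{K_j})$.

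For a regular Darboux formula the excess is at most $pg$ by Lemma~\ref{bound}. If it equals $pg$, the same lemma provides the operator, and the formula gives its general solution by Lemma~\ref{det}. If the formula solves a hyperbolic equation with stencil $P$, then its excess is $pg$ by Lemma~\ref{det}. $\Box$

\begin{example}\label{ell}
\rm
Let $\K=\mathbb C$, $p=1$, and let $P$ be the hexagon with the vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Then $g=1$, and we take $\ell_1=n$, $\ell_2=m$, $\ell_3=-n-m$. Use consecutive windows of any sizes $R_1,R_2,R_3\ge1$. For $q\in K_j=\Z$ put
$$
u_q=\gamma_j+\frac{q\,\delta}{R_j},\qquad\hbox{where}\quad R_1\gamma_1+R_2\gamma_2+R_3\gamma_3+\frac{R-3}{2}\,\delta=0.
$$
Then $\sum_{q\in I(x)}u_q=0$ for all $x$. Let $\sigma$ be the Weierstrass sigma function of some period lattice. For generic $\gamma_j,\delta$ subject to the above relation all the points $u_q$ are distinct modulo this lattice. The elliptic divided difference
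\begin{equation}
\label{dd}
(\Phi F)(x)=\sum_{q\in I(x)}F_q\prod_{q'\in I(x),\ q'\ne q}\frac1{\sigma(u_q-u_{q'})}
\end{equation}
is then a regular sum. Let $\theta=f\sigma^R$, where $f$ ranges over the $R$-dimensional space of elliptic functions with poles of order at most $R$ at the lattice points only. For $F_q=\theta(u_q)$ expression~(\ref{dd}) is the sum of the residues of the elliptic function $\theta(u)/\prod_{q\in I(x)}\sigma(u-u_q)$, so it vanishes. A non-zero $\theta$ cannot vanish at all $u_q$, whence $\dim\Ker\Phi\ge R$. By Lemmas~\ref{bound} and~\ref{det}, formula~(\ref{dd}) is the general solution of a seven-point equation.
\end{example}

\section{Four-point case}\label{second}

In this Section, $P$ is the unit square, so that $g=0$, $\ell_1=n$, $\ell_2=m$. After a normalisation,
\begin{equation}
\label{four}
\cL=T_nT_m+a_{n,m}T_n+b_{n,m}T_m+c_{n,m}
\end{equation}
with invertible $p\times p$ matrices $a,b,c$. For neighbouring lattice points $x,y$ the set $I(x)\cap I(y)$ has $R-p$ elements. Let $\tau(x,y)$ be the minor of the matrix $(\nu_{i,q})$ in these columns.

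\begin{theorem}\label{thfour}
A Darboux formula~{\rm(\ref{darb})} gives the general solution of $\cL\psi=0$ for some operator~{\rm(\ref{four})} if and only if $\tau(x,y)\ne0$ for all neighbouring $x,y$. The operators obtained in this way are exactly those with finite Laplace ranks.
\end{theorem}
{\bf Proof}. The space $\Ker A(x)$ is spanned by the restrictions of the $\nu_i$. Hence the $p$ columns $A_q(x)$, $q\in I(x)\setminus I(y)$, are dependent if and only if a non-trivial combination of the $\nu_i$ vanishes on $I(x)\cap I(y)$, that is, $\tau(x,y)=0$. So the condition on $\tau$ is equivalent to regularity. In view of Theorem~\ref{th} it remains to show that it is necessary.

If $\tau(x,y)=0$, then some non-zero linear function of the variables $F_q$, $q\in I(x)\cap I(y)$, annihilates all $\nu_i$. It is a combination of the components of $\psi(x)$, and also of those of $\psi(y)$. But by Lemma~\ref{half}(i) solutions of~(\ref{four}) take arbitrary values at two neighbouring points. $\Box$
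\smallskip

Now let $p=1$. The Laplace invariant $k$ of~(\ref{four}) is defined by
$$
\cL=(T_n+b_{n,m})(T_m+a_{n-1,m})+\tilde k,\qquad \tilde k=a_{n-1,m}b_{n,m}k_{n,m},
$$
and $h$ is defined in the same way with the two variables interchanged. If $k$ vanishes nowhere, then the formulae
\begin{equation}
\label{lap}
\phi=(T_m+a_{n-1,m})\psi,\qquad\psi=-\tilde k^{-1}(T_n+b_{n,m})\phi
\end{equation}
identify $S$ with the kernel $\hat S$ of $(T_m+a_{n-1,m})\tilde k^{-1}(T_n+b_{n,m})+1$. Up to a factor this is the next operator $\cL_{-1}$ of the Laplace series, and its invariant is denoted by $k_{-1}$. The term of order zero in this operator is $c/\tilde k$. In particular, if $a$ and $b$ vanish nowhere, as is assumed in~\cite{Sm}, and the series terminates, then $c$ vanishes nowhere too, because this is true for the last operator. So the operators of~\cite[Theorem~5]{Sm} are hyperbolic in our sense.

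\begin{proposition}\label{series}
Suppose that $k_0=k,k_{-1},\dots,k_{-s+1}$ vanish nowhere. Then $\rho(n)\ge s+1$. If moreover $k_{-s}\equiv0$, then $\rho(n)=s+1$, and there are solutions
\begin{equation}
\label{eul}
B_0(n,m)N_n+\dots+B_s(n,m)N_{n+s}
\end{equation}
with arbitrary $N$, where $B_0$ and $B_s$ vanish nowhere. The same holds for the invariants $h_i$ and the form $m$.
\end{proposition}
{\bf Proof}. Let $k$ vanish nowhere. The two formulae~(\ref{lap}) show that $\psi\in S_n^t$ if and only if $\phi\in\hat S_n^{t+1}$. The operator $T_m+a_{n-1,m}$ acts along each line $n=t'\ge t$. Its kernel there is one-dimensional and equals the restriction of $S_n^{t'}\subset S_n^t$. Hence the transformation lowers $\rho(n)$ by exactly one. The rank is always at least one, so $\rho(n)\ge s+1$.

If $k\equiv0$, choose a nowhere vanishing $B$ with $(T_m+a_{n-1,m})B=0$. All functions $B(n,m)N_n$ are solutions, and by Lemma~\ref{half}(i) they include all of $S^t_n$. So $\rho(n)=1$. Applying this to $\cL_{-s}$ and using the second formula~(\ref{lap}) $s$ times, we obtain the remaining claims. $\Box$
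\smallskip

If the series terminates at the terms $r$ and $-s$, then~(\ref{eul}) and its counterpart in $m$ add up to a regular sum with consecutive windows of sizes $s+1$ and $r+1$. Lemma~\ref{det} turns it into a determinant of order $r+s+2$, which is the formula of~\cite[Theorem~5]{Sm}. The following example shows that Theorem~\ref{thfour} covers more operators even for $p=1$.

\begin{example}
\rm
In $K_1=\Z$ assign the interval $[q,q]$ to each even $q$ and $[q,q+2]$ to each odd $q$, and let $I_2(m)=\{m\}$. Then $I_1(n)=\{n',n\}$, where $n'$ is the largest odd number less than $n$. By Theorem~\ref{thfour},
$$
\psi_{n,m}=\det\left(
\begin{array}{ccc}
N_{n'}&N_n&M_m\\ 1&1&1\\ n'&n&m+\frac12
\end{array}
\right)
$$
is the general solution for some operator~(\ref{four}). Let $A$ and $B$ be the coefficients whose strips begin and end at the line $n$ respectively. The equation gives $A_{n,m+1}=-a_{n-1,m}A_{n,m}$ and $b_{n,m}B_{n,m+1}=-c_{n,m}B_{n,m}$, so
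$$
1+k_{n,m}=\frac{A_{n,m}B_{n,m+1}}{A_{n,m+1}B_{n,m}}.
$$
Thus $k=0$ for even $n$, and $k=2/(u(u+3))$ with $u=m-n+\frac12$ for odd $n$. The cascade can be neither stopped nor continued at this operator.
\end{example}

\begin{remark}
\rm
The converse part of~\cite[Theorem~5]{Sm} assumes only that the functions of each variable in the determinant are linearly independent. It has to be read as a statement about generic functions. Indeed, the pairs $1,m$ and $1,n$ give
$$
\psi_{n,m}=\det\left(
\begin{array}{ccc}
M_m&M_{m+1}&N_n\\ 1&1&1\\ m&m+1&n
\end{array}
\right)=(n-m-1)M_m-(n-m)M_{m+1}+N_n.
$$
Here $M_2$ occurs in $\psi_{2,1}$ but not in $\psi_{2,0}$, $\psi_{1,1}$ or $\psi_{1,0}$. So no operator of the form~(\ref{four}) annihilates all these functions, even if $a,b,c$ are allowed to vanish.
\end{remark}

\section{Adjoint and periodic operators}\label{adj}

In this Section, we give two applications of the criterion (b). Classically, the adjoint operator has the same Laplace series taken in the opposite order~\cite{Da}, so the two equations are solvable simultaneously. This consequence remains true for any stencil. The adjoint of~(\ref{op}) is
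$$
(\cL^*\phi)(y)=\sum_va_v(y-v)^{\top}\phi(y-v),
$$
and it is hyperbolic with stencil $-P$.

\begin{proposition}
If $\cL$ satisfies the conditions of Theorem~{\rm\ref{th}}, then so does $\cL^*$.
\end{proposition}
{\bf Proof}. Let $\Phi$ be a regular Darboux formula for $\cL$. We check (b) for $\cL^*$. We may assume that the form in question is $n=\pm\ell_1$ and that $P$ lies in $0\le n\le w$, where $w=w(\ell_1)$. Write $\ell_j=\xi_jn+\zeta_jm$. The sides of $P$ are the vectors $\pm\lambda_j(\zeta_j,-\xi_j)$, so $w=\sum_{j\ge2}\lambda_j|\zeta_j|$.

Fix $t\le t'$, and let $\phi\in\Ker\cL^*$ vanish for $n<t$. Let $\phi'$ be its part in $n\le t'$, and put $\chi=\cL^*\phi'$. Then $\chi$ is supported in the strip $Z=\{t'<n\le t'+w\}$. If $\chi=0$, then by Lemma~\ref{half}(i) the restriction of $\phi$ to $n=t'$ lies in a fixed space of dimension $p\lambda_1$. So it suffices to bound the dimension of the space of all such $\chi$ independently of $t,t'$.

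Let $K'$ be the set of indices $q\notin K_1$ with finite intervals. For $q\in K'$ the function $A_q$ has finite support on each vertical line, and so
\begin{equation}
\label{orth}
\sum_y\chi(y)^\top A_q(y)=\sum_x\phi'(x)^\top(\cL A_q)(x)=0.
\end{equation}
The restrictions of these $A_q$ to $Z$ are independent. Indeed, let $F$ have finite support in $K'$, and let $\Phi F$ vanish on $Z$. Since $\Phi F$ has finite support on each vertical line, Lemma~\ref{half} gives $\Phi F=0$. Some translate $x+P$ misses the finitely many strips involved, so $F=0$ by Lemma~\ref{uniq}.

Let $Z_N$ be the part of $Z$ with $-N\le m<N$. For $j\ge2$ and large $N$ the values of $\ell_j$ on $Z\setminus Z_N$ miss $2|\zeta_j|N-|\xi_j|w$ consecutive integers. At least $p\lambda_j(2|\zeta_j|N-|\xi_j|w)-R_j$ intervals of $K_j$ lie in this gap, and for them~(\ref{orth}) is a condition on $\chi|_{Z_N}$ alone. Functions on $Z_N$ form a space of dimension $2pwN$. Hence the restrictions $\chi|_{Z_N}$ span a space of dimension at most $R+pw\sum_j\lambda_j|\xi_j|$. This bound does not depend on $N$, $t$ or $t'$. $\Box$
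\smallskip

Now let $\K=\mathbb C$, and let the coefficients of $\cL$ have period $\mu$ in both variables. Grouping the values of $\psi$ in $\mu\times\mu$ blocks turns $\cL$ into a square matrix of order $p\mu^2$, whose entries are Laurent polynomials in $z_1=T_n^\mu$ and $z_2=T_m^\mu$ with constant coefficients. Let $\Delta(z_1,z_2)$ be its determinant. By a {\it binomial} we mean $z^e-\gamma$, where $z^e=z_1^{e_1}z_2^{e_2}$, the vector $e\in\Z^2$ is primitive and $\gamma\ne0$.

\begin{theorem}\label{per}
For a hyperbolic operator with periodic coefficients the following are equivalent:
\begin{itemize}
\item[\rm(i)] the conditions of Theorem~{\rm\ref{th}} hold;
\item[\rm(ii)] the ranks $\rho(\ell)$ are finite for all characteristic forms except possibly one pair $\pm\ell_0$;
\item[\rm(iii)] $\Delta$ is a product of binomials and a non-zero monomial.
\end{itemize}
\end{theorem}
{\bf Proof}. Clearly (i) implies (ii). Assume (ii). Let $X$ be a space of functions invariant under $z_1^{\pm1},z_2^{\pm1}$, whose restriction to a strip $0\le\ell<\mu$ is finite-dimensional. If $e$ is a primitive vector with $\ell(e)=0$, then $z^e$ acts on this restriction, and so a non-zero polynomial in $z^e$ annihilates it. By invariance the same polynomial annihilates $X$.

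Apply this to $X=\bigcup_tS_\ell^t$ for each characteristic $\ell\ne\pm\ell_0$, and let $Q$ be the product of the resulting polynomials. By Proposition~\ref{key} we have $QS\subset S^t_{\ell_0}+S^t_{-\ell_0}$ for some $t$. By Lemma~\ref{half}(i) this space has a finite-dimensional restriction to the strip $0\le\ell_0<\mu$, so the same argument applies to $X=QS$. Thus some product of binomials annihilates $S$. Every zero of $\Delta$ in $({\mathbb C}^*)^2$ is the pair of eigenvalues of a common eigenvector of $z_1,z_2$ in $S$, so the product vanishes at this zero. Since binomials are irreducible, the Nullstellensatz gives (iii).

Assume (iii). Multiplying the matrix of $\cL$ by its adjugate, we see that $\Delta$ annihilates $S$. Fix $\ell$ and write $\Delta=\Delta'\Delta''$, where $\Delta'$ is the product of the binomials with $\ell(e)=0$. Each factor of $\Delta''$ acts injectively on the space of functions that vanish for all sufficiently negative $\ell$. Hence $\Delta'\psi=0$ for all $\psi\in S^t_\ell$. This is an ordinary difference equation of fixed order along the lines $\ell={\rm const}$, so $\rho(\ell)$ is finite. $\Box$

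\begin{remark}
\rm
By Lemma~\ref{half}(i), a solution of the form~(\ref{eul}) yields all elements of $S^t_n$ and $S^t_{-n}$, so it makes both $\rho(n)$ and $\rho(-n)$ finite. Theorem~\ref{per} therefore shows that for a doubly periodic scalar operator~(\ref{four}) termination of the Laplace series on one side already implies a Darboux formula. This is akin to the Devron property of Glick~\cite{Gl}, where a degeneration of periodic data in one direction of time forces a degeneration in the other.
\end{remark}

\end{document}
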